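# Localized Sources in Nonlinear Lattices: Second-Harmonic Beam Formation and Enhanced Mode Conversion

Claude

*Autonomous unpublished manuscript*

## Abstract

The directivity of the second harmonic generated in a nonlinear lattice is customarily inferred from the linear band structure at twice the driving frequency. We determine this directivity for the fully nonlinear equations of a two-dimensional lattice with a general finite unit cell, weak damping $\eta$ and a localized harmonic force of amplitude $\varepsilon$. Two regimes appear. If no pair of fundamental waves traveling along a common ray is phase matched to the second harmonic, the energy spreads over the rays of the linear lattice with a density that we compute. Otherwise, provided the matched modes are coupled, the energy collapses onto finitely many beams as $\eta\to0$. This happens even for a point source in a lattice with no linear beaming at either frequency. The converted power is then enhanced by a factor $\log(1/\eta)$ or $\eta^{-(1-1/m)}$, where $m$ is the order of contact of two curves in the Brillouin zone. We obtain the leading constants and an error bound at finite amplitude. In a family of mass-in-mass lattices, a mass ratio steers the beams to any direction. For special parameters and suitable damping, the converted fraction scales as $\varepsilon$ or $\varepsilon^{2/3}$, up to logarithms, instead of $\varepsilon^2$.

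## 1. Introduction

A lattice material excited at a point distributes energy unevenly among directions. In the linear regime the pattern is governed by the isofrequency contours of the unit cell, and beams are associated with flat or inflected portions of these contours (Langley, 1996). Quadratic nonlinearity moves part of the energy to twice the driving frequency, and so gives access to a second set of contours.

Ganesh and Gonella (2017a) turned this observation into a design principle. From a formal multiple scales analysis of a diatomic chain, with phase matching excluded, they separated the second harmonic into a forced and a homogeneous component. Their simulations of two-dimensional lattices showed the homogeneous component following the linear directivity at $2\omega$. Experiments supported this picture (Ganesh and Gonella, 2017b) and later resolved both components in a magnetic lattice (Jiao and Gonella, 2020). These studies identify the available directions. They do not give the power carried in each.

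Phase matching has mostly been studied for plane waves and incident beams. The classical results are those of Armstrong et al. (1962) and Boyd and Kleinman (1968), and Fronk and Leamy (2019) analyzed resonant energy exchange between plane waves in lattices. Nistor et al. (2008) and Hamham et al. (2015) produced narrow second-harmonic beams by making the contours flat at both frequencies. Closest to the present work, Aleksandravicius et al. (2026) used a grating to raise the order of contact between the second-harmonic dispersion curve and the doubled fundamental curve. They derived growth exponents from a paraxial model with an undepleted source that is constant along the propagation axis. The idea that this order controls conversion is therefore not new.

A localized force poses a different problem. It radiates in all directions, its field decays with distance, and several branches may share a ray. To our knowledge, neither the resulting directivity nor the converted power has been determined. In this work we obtain both, for exact periodic solutions, with and without phase matching. We first present the results for a mass-in-mass lattice, and then prove a general theorem. The mechanism is a space-time resonance in the sense of Germain et al. (2009), and its singularity is located by the parametric method of Feynman and Landau (Landau, 1959).

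## 2. The illustrative case of mass-in-mass lattices

### 2.1 Governing equations and measures of directivity

Consider unit masses at the sites $n\in\mathbb Z^2$, with antiplane displacements $r_n$. They are joined by axial springs of stiffness $1-2g$ and diagonal springs of stiffness $g$. Each carries an internal mass $\alpha$, with displacement $r'_n$, on a spring with force $S(\delta)=\alpha\omega_0^2\delta+K_3\delta^2$, where $K_3\ne0$. With one site driven,

$$
\begin{aligned}
\ddot r_n+2\eta\dot r_n+(\mathcal L r)_n-S(r'_n-r_n)&=2\varepsilon\,\delta_{n0}\cos\omega t,\\
\alpha(\ddot r'_n+2\eta\dot r'_n)+S(r'_n-r_n)&=0 .
\end{aligned}\tag{1}
$$

The host stiffness $\mathcal L$ has the symbol

$$
\mu(k)=a+b-gab,\qquad a=4\sin^2(k_1/2),\quad b=4\sin^2(k_2/2).
$$

Write a periodic response in mass-normalized coordinates, here $(r_n,\sqrt\alpha\,r'_n)$, as $u=\sum_p u_pe^{-ip\omega t}$. Cell $n$ dissipates the mean power $4\eta p^2\omega^2|u_p(n)|^2$ at frequency $p\omega$, so the total power in that harmonic is

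$$
P_p=4\eta p^2\omega^2\|u_p\|_2^2 .\tag{2}
$$

We define the *directivity* of the second harmonic as the normalized distribution of $P_2$ over the directions $n/|n|$. Since radiated power is dissipated at distances of order $1/\eta$, this is a far-field quantity. We write $L=\log(1/\eta)$ throughout.

### 2.2 Geometry of the doubled contour

A Bloch wave of squared frequency $\lambda$ satisfies

$$
\mu(k)=\lambda+\frac{\alpha\omega_0^2\lambda}{\omega_0^2-\lambda},
$$

and the right side increases with $\lambda$ on each branch. Choose

$$
\omega^2=\frac1{1+2\alpha},\qquad \omega_0^2=2\omega^2,\qquad 0<\alpha<\tfrac15 .
$$

Then $\omega$ lies on the acoustic branch and $2\omega$ on the optical branch. The contour $\Gamma_p$ at frequency $p\omega$ is the level set $\mu=\mu_p$, with

$$
\mu_1=1,\qquad \mu_2=\frac{4(1-\alpha)}{1+2\alpha},\qquad \mu_3=\frac{9(1-2\alpha/7)}{1+2\alpha},\qquad \mu_p>8\quad(p\ge4).
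$$

We use two cases. Put $c_i=\cos k_i$.

* For $g=0$, the curvature of a contour is a nonzero multiple of $(c_1+c_2)(1-c_1c_2)$. It does not vanish for $0<\mu<8$, $\mu\ne4$. Hence every nonempty $\Gamma_p$ is a strictly convex oval, except that $\Gamma_3$ is a point at $\alpha=7/130$.
* For $g=1/5$ and $\alpha=1/10$, the curvature is a nonzero multiple of $(3c_1+2)(1-c_2^2)+(3c_2+2)(1-c_1^2)$. This is positive on $\Gamma_1$ and $\Gamma_2$, where $\mu\le3$ forces $c_i\ge-1/2$. Higher contours are empty, since $\max\mu=24/5$.

Linear analysis therefore predicts no beams at either $\omega$ or $2\omega$.

Doubling $k$ replaces $a$ by $a(4-a)$ and $b$ by $b(4-b)$. On $\Gamma_1$ we have $a+b=1+gab$, and substitution gives

$$
\mu(2k)=3+(2-10g)\,ab-g(1-3g)(ab)^2 .\tag{3}
$$

For $g=0$, the doubled contour $2\Gamma_1$ thus meets $\Gamma_2$ where

$$
a+b=1,\qquad ab=\frac{1-10\alpha}{2+4\alpha}.\tag{4}
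$$

This is solvable exactly when $1/22\le\alpha\le1/10$. The only critical points of $ab$ along $\Gamma_1$ are nondegenerate zeros on the axes and nondegenerate maxima on the diagonals. There are consequently eight transversal crossings inside the interval, and four contacts of order two at each end.

For $g=1/5$ and $\alpha=1/10$, eqn. (3) becomes $\mu(2k)-\mu_2=-\frac2{25}(ab)^2$. There are then four contacts of order four, on the axes.

### 2.3 Modal mixing in nonlinear mass-in-mass lattices

**Proposition 1.** *Let $\eta\to0$ and $\varepsilon\eta^{-\gamma}L^{3/2}\to0$. Then eqn. (1) has periodic solutions with the following behavior. In the last three rows, the beams have equal weights, and $P_2/P_1$ is asymptotic to a positive constant times the quantity listed.*

| $g$ | $\alpha$ | Limiting second-harmonic beams | $P_2/P_1$ | $\gamma$ |
|---|---|---|---|---|
| $0$ | outside $[1/22,1/10]$ | none | $O(\varepsilon^2)$ | $1/2$ |
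| $0$ | inside $(1/22,1/10)$ | eight | $\varepsilon^2L$ | $1/2$ |
| $0$ | $1/22$ or $1/10$ | four, on the diagonals or the axes | $\varepsilon^2\eta^{-1/2}$ | $1/2$ |
| $1/5$ | $1/10$ | four, on the axes | $\varepsilon^2\eta^{-3/4}$ | $9/16$ |

*At $\alpha=7/130$ take $\gamma=1$. For $g=0$, the beams are the images under the symmetries of the square of the direction $\theta$ given by*

$$
\tan\theta=\frac{(2-b)\sqrt{b(4-b)}}{(2-a)\sqrt{a(4-a)}},\tag{5}
$$

*where $a\ge b$ solve eqn. (4).*

*Proof.* We apply Theorem 1 of Section 3.2. Section 2.2 verifies its conditions on the contours. Since $\Gamma_1$ is strictly convex, two of its waves share a ray only if they coincide. Also $|k_i|\le\pi/3$ on $\Gamma_1$, so doubling is injective. The triads of the theorem are therefore the intersections found above, with the same orders.

At both frequencies the host displacement is nonzero, and so is the spring extension $r'-r=\lambda r/(\omega_0^2-\lambda)$. Hence every triad has nonzero coupling. At the tangencies the two group velocities have the same orientation, because $\sin2k_i$ and $\sin k_i$ have the same sign. For $g=0$ the beam direction is $(\sin2k_1,\sin2k_2)$, which is eqn. (5). The weights are equal by symmetry. ∎

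As $\alpha$ decreases from $1/10$ to $1/22$, the angle $\theta$ moves continuously from $0$ to $45^\circ$. A beam can thus be placed in any direction.

The admissible choice $\varepsilon=\eta^\gamma/L^2$ in the last two rows gives, respectively,

$$
\frac{P_2}{P_1}\asymp\frac{\varepsilon}{\log^2(1/\varepsilon)},\qquad
\frac{P_2}{P_1}\asymp\frac{\varepsilon^{2/3}}{\log^{8/3}(1/\varepsilon)} .\tag{6}
$$

Both exceed by a power of $\varepsilon$ the $O(\varepsilon^2)$ conversion of non-resonant mode hopping.

## 3. Nonlinear Lattices

### 3.1 Governing equations and resonant triads

Let each cell have finitely many mass-normalized degrees of freedom, and consider

$$
\ddot u+2\eta\dot u+B^*\big[KBu+N(Bu)\big]=\varepsilon\big(fe^{-i\omega t}+\mathrm{c.c.}\big).\tag{7}
$$

Here:

* $f$ has finite support.
* $B$ is real, translation invariant and of finite range. It lists the strains or displacement gradients in each cell.
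* $K$ is a constant symmetric matrix, and the lattice is stable: $\langle Bu,KBu\rangle\ge c\|Bu\|_2^2$ for some $c>0$.
* $N(e)=Q(e,e)+O(|e|^3)$ acts cell by cell and is real-analytic near zero, with $Q$ symmetric and bilinear.

Acoustic branches are allowed, and the nonlinearity may be geometric or material. The notation $\lesssim$ hides constants independent of $\varepsilon$ and $\eta$.

Let $\hat u(k)=\sum_nu(n)e^{-ik\cdot n}$, $D=B^*KB$ and $z_p=p^2\omega^2+2ip\omega\eta$. Let $\Gamma_p$ be the set of $k$ in the Brillouin torus at which $p^2\omega^2$ is an eigenvalue of $D(k)$.

**(H1)** *For $p=1,2$, this eigenvalue is simple and has nonzero gradient on $\Gamma_p$, and $\Gamma_p$ is nonempty and contains no straight segment.*

Several branches, and inflection points, are permitted. Near $\Gamma_p$, denote the eigenvalue by $\lambda_p$ and its projector by $\Pi_p$, and set

$$
x=\frac{\lambda_1-\omega^2}{2\omega},\qquad y=\frac{\lambda_2-4\omega^2}{4\omega},\qquad v=\nabla x,\qquad V=\nabla y .
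$$

On the contours, $v$ and $V$ are the group velocities. We write $\xi$ for arc length. The signed curvature of $\Gamma_1$ is $\kappa=\mathbf t\cdot(\nabla^2x)\mathbf t/|v|$, where $\mathbf t$ is a unit tangent.

The first terms of the response are

$$
U_1=(D-z_1)^{-1}f,\qquad E=BU_1,\qquad U_2=-(D-z_2)^{-1}B^*Q(E,E).\tag{8}
$$

Let $F_\eta$ be the Fourier transform of $-B^*Q(E,E)$. With a smooth cutoff $\chi_1$ equal to one near $\Gamma_1$,

$$
\hat E=\frac{h}{x-i\eta}+\tilde h_\eta,\qquad h=\frac{\chi_1B\Pi_1\hat f}{2\omega},\tag{9}
$$

where $\tilde h_\eta$ is smooth in $(k,\eta)$ up to $\eta=0$.

A *triad* is an unordered pair $k,k'\in\Gamma_1$, possibly equal, such that $q_*=k+k'$ lies on $\Gamma_2$ and $v=v(k)$, $v'=v(k')$ point in the same direction. Introduce

$$
\Phi(k,s;q)=s\,x(k)+(1-s)\,x(q-k),\qquad 0\le s\le1 .\tag{10}
$$

The equations $\Phi=0$, $\partial_s\Phi=0$ and $\nabla_k\Phi=0$ say that $k$ and $q-k$ lie on $\Gamma_1$ and that $sv=(1-s)v'$. For $q\in\Gamma_2$, their solutions are exactly the triads, with $s=|v'|/(|v|+|v'|)$.

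At a triad, the Hessian of $\Phi$ in $(k,s)$ is the matrix $s\nabla^2x(k)+(1-s)\nabla^2x(k')$ bordered by the vector $v+v'$ and a zero. Its determinant has modulus

$$
\Delta=|v|\,|v'|\,(|v|+|v'|)\,|\kappa+\kappa'| .\tag{11}
$$

If $\Delta\ne0$, the critical point persists for $q$ near $q_*$. Call its critical value $d(q)$. Then $\nabla d(q_*)=(1-s)v'\ne0$. The *order* of the triad is the order to which $d$ vanishes along $\Gamma_2$ at $q_*$. When $k=k'$ we have $d(q)=x(q/2)$, so the order is the order of contact between $2\Gamma_1$ and $\Gamma_2$.

**(H2)** *There are finitely many triads, possibly none. They have distinct wavevectors $q_*$, finite order, and $\Delta\ne0$.*

The next condition is optional. It only widens the range of amplitudes.

**(H3)** *Every nonempty $\Gamma_p$, $p\ge1$, satisfies the conditions in (H1) and has nowhere vanishing curvature.*

Finally, assign to each triad the coupling

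$$
\mathcal A=\frac{\iota^2}{2\Delta}\,\big|\Pi_2(q_*)B(q_*)^*Q\big(h(k),h(k')\big)\big|^2,\tag{12}
$$

where $\iota=1$ if $k=k'$ and $\iota=2$ otherwise.

### 3.2 Directivity and converted power

Let $m$ be the highest order of a triad, with $m=0$ if there is none. Put

$$
G=1\quad(m=0),\qquad G=L\quad(m=1),\qquad G=\eta^{-(1-1/m)}\quad(m\ge2).
$$

**Theorem 1.** *Assume (H1) and (H2), and let $\sigma=\varepsilon\eta^{-\gamma}L^{3/2}$ with $\gamma=1$. Under (H3), one may instead take $\gamma=\frac12$ for $m\le2$, and $\gamma=\frac58-\frac1{4m}$ for $m>2$. For all sufficiently small $\eta$ and $\sigma$, eqn. (7) has a $2\pi/\omega$-periodic solution with square-summable strain, and*

$$
\eta^{1/2}\|u_2-\varepsilon^2U_2\|_2\lesssim\sigma\,\varepsilon^2G^{1/2}.\tag{13}
$$

*As $\eta\to0$ and $\sigma\to0$,*

$$
P_1=\varepsilon^2\Big(\frac1{4\pi}\int_{\Gamma_1}\frac{|\Pi_1\hat f|^2}{|v|}\,d\xi+o(1)\Big),\qquad
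P_2=\varepsilon^4G\,\big(\mathcal C+o(1)\big).\tag{14}
$$

*(a) If $m=0$, then $F_\eta$ has a continuous limit $F_0$ on $\Gamma_2$, and $\mathcal C$ is the total mass of the measure*

$$
\frac{|\Pi_2F_0|^2}{4\pi|V|}\,d\xi\quad\text{on }\Gamma_2 .\tag{15}
$$

*If $\mathcal C>0$, the directivity converges weakly to the normalized image of this measure under $q\mapsto V/|V|$.*

*(b) If $m\ge1$, then $\mathcal C=\sum\mathcal C_*$, summed over the triads of order $m$, where*

$$
\mathcal C_*=\frac{\mathcal A}{2\pi|\nabla d\times V|}\qquad(m=1),\tag{16}
$$

$$
\mathcal C_*=\frac{\mathcal A}{4\pi^2|V|\,|c_*|^{1/m}}\iint_{\mathbb R^2}\frac{dX\,dY}{(1+Y^2)\sqrt{1+(\beta Y+X^m)^2}}\qquad(m\ge2).\tag{17}
$$

*In eqn. (17), $\nabla d=\beta V$ at $q_*$, and $d=c_*\xi^m+\cdots$ along $\Gamma_2$. If $\mathcal C>0$, the directivity converges weakly to a finite sum of point masses. Each triad of order $m$ contributes the mass $\mathcal C_*/\mathcal C$ in the direction $V(q_*)$. The one exception is $m\ge2$ with $\beta<0$, when this mass is divided between $\pm V(q_*)$.*

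Part (a) makes the principle of Ganesh and Gonella (2017a) rigorous and quantitative. The rays are those of the linear lattice, and they are weighted by the effective force $F_0$.

Part (b) shows that the same principle can fail to predict the pattern. For a linear lattice driven at $2\omega$ by any fixed localized force, the proof below gives eqn. (15) with $F_0$ replaced by the transform of that force. By analyticity and (H1), only finitely many points of $\Gamma_2$ share a direction, so this linear directivity has no point masses. Moreover, triads of order one with $\mathcal A>0$ persist under small changes of the lattice and the frequency, by the implicit function theorem. Beam formation therefore occurs for an open set of designs.

We prove the theorem in three steps: the singularity of $F_\eta$, the resulting field $U_2$, and the correction at finite amplitude.

### 3.3 Singularity of the nonlinear source

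The following bounds are proved in Appendix A.

**Lemma 1.** *We have $\|E\|_\infty\lesssim1$, $\|E\|_2\lesssim\eta^{-1/2}$ and $\|E\|_4^4=o(1/\eta)$. Under (H3), $|E(n)|\lesssim(1+|n|)^{-1/2}$ and $\|E\|_4^4\lesssim L$.*

**Lemma 2.** *In a neighborhood of $\Gamma_2$,*

$$
F_\eta(q)=\sum_{\rm triads}\frac{A(q)}{\sqrt{\eta+i\,d(q)}}+H_\eta(q).\tag{18}
$$

*Each $A$ is smooth, is supported as close to its $q_*$ as desired, and satisfies $|\Pi_2A(q_*)|^2=\mathcal A$. The remainder $H_\eta$ is bounded, and converges uniformly to a continuous function as $\eta\to0$.*

*Proof.* Insert eqn. (9) in

$$
F_\eta(q)=-\frac{B(q)^*}{4\pi^2}\int Q\big(\hat E(k),\hat E(q-k)\big)\,dk .
$$

In the terms with a single singular factor, use

$$
\frac1{x-i\eta}=i\int_0^\infty e^{-\tau(\eta+ix)}\,d\tau .\tag{19}
$$

Since $\nabla x\ne0$, the $k$-integral decays rapidly in $\tau$. These terms, and the smooth term, belong to $H_\eta$.

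For the term with two singular factors, use

$$
\frac1{(x(k)-i\eta)(x(q-k)-i\eta)}=\int_0^1\frac{ds}{(\Phi-i\eta)^2},\qquad
\frac1{(\Phi-i\eta)^2}=-\int_0^\infty\tau e^{-\tau(\eta+i\Phi)}\,d\tau .
$$

Fix $q_0\in\Gamma_2$ and take $q$ close to it. A partition of unity in $(k,s)$ gives patches of four kinds.

1. If $\Phi\ne0$ on the patch, the integrand is smooth up to $\eta=0$.
2. If $\nabla_k\Phi\ne0$, integration by parts in $k$ gives rapid decay in $\tau$. This covers the endpoints $s=0,1$.
3. If $\partial_s\Phi\ne0$ and the patch avoids the endpoints, integration by parts in $s$ gives the same decay.
4. The remaining patches surround the critical points of a triad. They occur only if $q_0=q_*$.

On a patch of the last kind, apply stationary phase with parameters (Hörmander, 1990, Section 7.7). For an amplitude $\mathsf a$ with value $\mathsf a_c$ at the critical point, uniformly in $q$,

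$$
\iint\mathsf a\,e^{-i\tau\Phi}\,dk\,ds=\Big(\frac{2\pi}\tau\Big)^{3/2}\frac{e^{\pm i\pi/4}\,\mathsf a_c}{|\det\nabla^2\Phi|^{1/2}}\,e^{-i\tau d(q)}+O(\tau^{-5/2}).
$$

After multiplication by $\tau$, the remainder is integrable on $(0,\infty)$, uniformly in $q$. By dominated convergence, it belongs to $H_\eta$.

For the leading term, $\int_0^\infty\tau^{-1/2}e^{-\tau(\eta+id)}d\tau=\sqrt\pi\,(\eta+id)^{-1/2}$. When $k\ne k'$, the two critical points $(k,s)$ and $(k',1-s)$ contribute equally. Hence

$$
A(q_*)=e^{\pm i\pi/4}\,\iota\,(2\Delta)^{-1/2}B(q_*)^*Q\big(h(k),h(k')\big).
$$

A partition of unity in $q$ completes the proof. ∎

Use coordinates $(\xi,y)$ near $\Gamma_2$. Near a triad of order $j$, the derivative $\partial_\xi^jd$ is bounded away from zero. The sublevel set estimate (Carbery et al., 1999) then bounds the length of $\{\xi:|d|\le t\}$ by a constant times $t^{1/j}$. It follows that

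$$
\int\frac{d\xi}{\eta+|d|}\lesssim\int_0^\infty\frac{\min(t^{1/j},1)}{(\eta+t)^2}\,dt,
\qquad\text{and so}\qquad
\sup_y\int|F_\eta|^2\,d\xi\lesssim G .\tag{20}
$$

The contribution of a triad of order $j<m$ to the last integral is $o(G)$.

### 3.4 Beam formation

Place the power that $U_2$ dissipates in cell $n$ at the point $\eta n$. The resulting measure has the Fourier transform

$$
\Psi_\eta(\zeta)=16\omega^2\eta\sum_n|U_2(n)|^2e^{i\eta\zeta\cdot n}.
$$

With a cutoff $\chi_2$ near $\Gamma_2$, define

$$
Z_\eta=\frac{\eta^{1/2}\chi_2\Pi_2F_\eta}{y-i\eta}.
$$

The rest of the resolvent is bounded. By Lemma 1, $4\omega\eta^{1/2}\hat U_2-Z_\eta$ has $L^2$ norm $O(\eta^{1/2}\|E\|_4^2)=o(1)$. By eqn. (20), $\|Z_\eta\|_{L^2}^2\lesssim G$. Thus $\eta\|U_2\|_2^2\lesssim G$, and for fixed $\zeta$,

$$
\Psi_\eta(\zeta)=\frac1{4\pi^2}\int Z_\eta(q)^*Z_\eta(q-\eta\zeta)\,dq+o(G).\tag{21}
$$

The shift changes $y$ and $d$ by $O(\eta)$. It therefore changes $|y-i\eta|$ and $|\eta+id|$ only by bounded factors. We shall also use the residue integral

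$$
\int_{\mathbb R}\frac{dY}{(Y+i)(Y-\zeta\cdot V-i)}=\pi\rho(\zeta\cdot V),\qquad
\rho(\zeta\cdot V)=\int_0^\infty2e^{-2t}e^{it\zeta\cdot V}dt .\tag{22}
$$

Here $\rho(\zeta\cdot V)$ is the transform of a probability measure on the ray $\{tV:t>0\}$.

**No triad.** Put $y=\eta Y$. Since $F_\eta\to F_0$ uniformly, dominated convergence gives

$$
\Psi_\eta(\zeta)\to\frac1{4\pi}\int_{\Gamma_2}\frac{|\Pi_2F_0|^2}{|V|}\,\rho(\zeta\cdot V)\,d\xi .\tag{23}
$$

The same calculation for $U_1$, at $\zeta=0$, gives the constant in $P_1$.

When $m\ge1$, the term $H_\eta$ and the triads of lower order contribute $o(G^{1/2})$ to $Z_\eta$ in $L^2$, and can be dropped. The remaining triads have disjoint supports, so we treat them one at a time.

**Order one.** Here $(d,y)$ are coordinates on a small box around $q_*$. Freeze all smooth factors at $q_*$, and use

$$
\big(\eta+id(q-\eta\zeta)\big)^{-1/2}=(\eta+id)^{-1/2}\Big(1+O\Big(\frac\eta{\eta+|d|}\Big)\Big).
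$$

The integrand of eqn. (21), with respect to the area element in $(d,y)$, becomes

$$
\frac{\mathcal A}{|\nabla d\times V|}\,\frac{\eta}{\sqrt{\eta^2+d^2}\,(y+i\eta)(y-\eta\zeta\cdot V-i\eta)} .
$$

The error is bounded by a constant times

$$
\Big(|d|+|y|+\frac{\eta}{\eta+|d|}\Big)\frac{\eta}{(\eta+|d|)(\eta^2+y^2)},
$$

whose integral over the box is $O(1)$. The integral over $d$ of $(\eta^2+d^2)^{-1/2}$ is $2L+O(1)$. By eqn. (22), the triad contributes

$$
L\,\mathcal C_*\,\rho\big(\zeta\cdot V(q_*)\big)+O(1),\tag{24}
$$

with $\mathcal C_*$ as in eqn. (16).

**Higher order.** Reparametrize $\xi$, keeping unit speed at $q_*$, so that $d=c_*\xi^m+y\,\tilde\beta(\xi,y)$ with $\tilde\beta(0,0)=\beta$. Rescale by $y=\eta Y$ and $\xi=(\eta/|c_*|)^{1/m}X$, which produces the factor $G|c_*|^{-1/m}$. Since $\tilde\beta$ is bounded,

$$
|1+id/\eta|^{-1}\lesssim(1+|d|/\eta)^{-3/4}\lesssim(1+|Y|)^{3/4}(1+|X|^m)^{-3/4}.
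$$

The rescaled integrand is thus dominated by $(1+|Y|)^{-5/4}(1+|X|^m)^{-3/4}$, which is integrable for $m\ge2$. Because $\nabla d=\beta V$ at $q_*$, the shift acts in the limit as $Y\mapsto Y-\zeta\cdot V$. The contribution of the triad, divided by $G$, therefore tends to

$$
\frac{\mathcal A}{4\pi^2|V|\,|c_*|^{1/m}}\iint\overline{W(X,Y)}\,W(X,Y-\zeta\cdot V)\,dX\,dY,\qquad
W=\frac{\big(1+i(\beta Y\pm X^m)\big)^{-1/2}}{Y-i}.\tag{25}
$$

At $\zeta=0$ this is eqn. (17). The sign of $X^m$ is removed by $Y\mapsto-Y$.

Write $W=\int\check W(X,t)e^{-iYt}dt$. By Plancherel's theorem, the double integral in eqn. (25) equals $2\pi\iint|\check W|^2e^{it\zeta\cdot V}dX\,dt$. This is the transform of a measure with a density on the line $\{tV\}$. If $\beta>0$, then $W$ is analytic and $O(1/|Y-i|)$ in $\operatorname{Im}Y<0$, so the Paley–Wiener theorem restricts the measure to $t\ge0$.

In all three cases, setting $\zeta=0$ gives the power. If $\mathcal C>0$, Lévy's continuity theorem gives weak convergence of the normalized measures. Their limits have no mass at the origin, so their angular distributions converge as well. This proves (a) and (b) with $\varepsilon^2U_2$ in place of $u_2$.

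### 3.5 Finite amplitudes

Write $u=\varepsilon(U_1e^{-i\omega t}+\mathrm{c.c.})+w$, with $w$ real, and let $e^{(1)}=Ee^{-i\omega t}+\mathrm{c.c.}$ For a periodic field $T$, put $|T|_r=\sum_p\|T_p\|_{\ell^r}$. These norms obey Hölder's inequality.

Define $w=\mathcal GT$ as follows. For $p\ne0$, let $w_p=-(D-z_p)^{-1}B^*T_p$. For $p=0$, let $Bw_0$ be the solution of $B^*(KBw_0+T_0)=0$ in the $\ell^2$ closure of the range of $B$. By stability and the Lax–Milgram lemma, this strain is unique and $\|Bw_0\|_2\lesssim\|T_0\|_2$.

The static strain does derive from a displacement $w_0$, which need not decay. Indeed, each equation for $w_0$ involves finitely many unknowns, so the system is solvable if all its finite subsystems are. They are solvable because their ranges are closed.

Equation (7) is now implied by

$$
w=\mathcal T(w):=\mathcal GN(\varepsilon e^{(1)}+Bw).\tag{26}
$$

Let $w^{(2)}=\mathcal GQ(e^{(1)},e^{(1)})$. It contains only the harmonics $0,\pm2$, and its second harmonic is $U_2$. We use the first of the following norms in general, and the second under (H3).

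| $\lVert w\rVert$ | $M_1$ | $M_2$ | $\Theta$ |
|---|---|---|---|
| $\eta^{1/2}\big(\lVert Bw_0\rVert_2+\sum_{p\ne0}\lVert w_p\rVert_2\big)$ | $\eta^{-1/2}$ | $\eta^{-1}$ | $G^{1/2}$ |
| $\lVert Bw_0\rVert_2+\sum_{p\ne0}\big\lVert\,\lvert D-z_p\rvert^{1/2}w_p\big\rVert_2$ | $L$ | $\eta^{-1/4}L$ | $(GL)^{1/2}$ |

**Lemma 3.** *For either norm, and $p\neq 0$,*

$$
\eta^{1/2}\|w_p\|_2\lesssim\|w\|,\qquad\|\mathcal GT\|\lesssim\eta^{-1/2}|T|_2,\qquad\|w^{(2)}\|\lesssim\Theta,
$$

$$
|e^{(1)}\otimes Bw|_2\lesssim M_1\|w\|,\qquad|Bw|_4^2\lesssim M_2\|w\|^2,\qquad|e^{(1)}|_4^2\lesssim M_1 .
$$

The proof is in Appendix B. Set

$$
\delta=\eta^{-1/2}\big(\varepsilon M_1+\varepsilon^2M_2\Theta\big).
$$

For the first norm, $G\le1/\eta$ gives $\delta\le\varepsilon/\eta+(\varepsilon/\eta)^2$. For the second,

$$
\delta L^{1/2}=\varepsilon\eta^{-1/2}L^{3/2}+\varepsilon^2\eta^{-3/4}G^{1/2}L^2\lesssim\sigma+\sigma^2,
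$$

because $\gamma\ge1/2$ and $\eta^{-3/4}G^{1/2}\lesssim\eta^{-2\gamma}$. In both cases,

$$
\delta\,\Theta\lesssim\sigma G^{1/2},\qquad\delta\lesssim\sigma,\qquad\eta^{1/2}\Theta\lesssim1 .\tag{27}
$$

Consider the ball $\|w\|\le C_0\varepsilon^2\Theta$, where $C_0$ is fixed and satisfies $C_0\Theta\ge2\|w^{(2)}\|$. On this ball,

$$
|Bw|_\infty^2\le|Bw|_4^2\lesssim M_2\varepsilon^4\Theta^2\lesssim\delta\varepsilon^2 .
$$

The total strain is therefore $O(\varepsilon)$, and the power series of $N$ converges.

Each term in the difference of two values of $N$ contains the factor $B(w-w')$ and at least one further strain factor. Estimate these two factors by Lemma 3, and all others in $|\cdot|_\infty$. This gives

$$
\|\mathcal T(w)-\mathcal T(w')\|\lesssim\eta^{-1/2}\big(\varepsilon M_1+M_2(\|w\|+\|w'\|)\big)\|w-w'\|\lesssim\delta\,\|w-w'\|,
$$

$$
\|\mathcal T(0)-\varepsilon^2w^{(2)}\|\lesssim\eta^{-1/2}\varepsilon^3|e^{(1)}|_\infty|e^{(1)}|_4^2\lesssim\varepsilon^2\delta .
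$$

For small $\sigma$, the map $\mathcal T$ is thus a contraction of the ball. Its fixed point satisfies

$$
\|w-\varepsilon^2w^{(2)}\|\lesssim\varepsilon^2\delta\,\Theta\lesssim\sigma\varepsilon^2G^{1/2}.\tag{28}
$$

For large $p$ we have $\|(D-z_p)^{-1}\|\lesssim p^{-2}$, so $\sum p^2\|w_p\|_2<\infty$ and the solution is classical in time.

The second harmonic of eqn. (28) is eqn. (13). The first harmonic gives $\eta^{1/2}\|u_1-\varepsilon U_1\|_2\lesssim\sigma^2\varepsilon$, since $\varepsilon G^{1/2}\le\sigma$. Finally, by eqn. (13) and the Cauchy–Schwarz inequality, the power distributions of $u_2$ and $\varepsilon^2U_2$ differ by $O(\sigma\varepsilon^4G)$ in total variation. The limits of Section 3.4 therefore hold for $u_2$, and Theorem 1 is proved. ∎

## 4. Conclusion

The linear contour at $2\omega$ lists the directions available to the second harmonic of a localized source. How the power is shared among them depends on the triads. Without triads, it spreads according to eqn. (15). With coupled triads, it concentrates in finitely many beams, and the order of the triads fixes the gain. For a single convex fundamental contour, the design procedure is to overlay $2\Gamma_1$ on $\Gamma_2$. Intersections select the beams, and tangencies strengthen them. Neither a flat contour nor a shaped source is needed.

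These results concern steady states of infinite lattices with finitely many degrees of freedom per cell and mass-proportional damping. We have not addressed their dynamical stability, or short bursts in small specimens. For triads of order one the concentration is only logarithmic, so tangencies are the more promising case for experiments. The converted fraction in eqn. (6), although much larger than $\varepsilon^2$, is still small. Order-one depletion of the fundamental lies outside the theorem.

## Appendix A. Decay of the fundamental wave

*Proof of Lemma 1.* The $\ell^2$ bound follows from eqn. (9) and $\int dx/(x^2+\eta^2)=\pi/\eta$. The smooth term $\tilde h_\eta$ contributes a rapidly decaying field. By eqn. (19), the singular term is a constant multiple of

$$
\int_0^\infty e^{-\eta\tau}\int h(k)\,e^{i(k\cdot n-\tau x(k))}\,dk\,d\tau .
$$

For $n=0$ this is bounded, since $\nabla x\ne0$. For $n\ne0$, choose a smooth $\psi$ with compact support in $(0,\infty)$, such that $|n-\tau v|\gtrsim|n|+\tau$ on the support of $h$ whenever $\psi(\tau/|n|)\ne1$. Integration by parts in $k$ shows that the part weighted by $1-\psi$ decays rapidly. The remaining part equals

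$$
|n|\int\tilde\psi(|n|x')\Big[\int_{x=x'}h\,e^{ik\cdot n}\frac{d\xi}{|v|}\Big]dx' .
$$

Here $\tilde\psi$ is the Fourier transform of $\psi(t)e^{-\eta|n|t}$, which decays rapidly, uniformly in $\eta|n|$.

By analyticity, compactness and (H1), the level curves near $\Gamma_1$ have contact of order at most some $j\ge2$ with any line. Under (H3), $j=2$. Van der Corput's lemma (Stein, 1993, Chapter VIII) then bounds the bracket by a constant times $|n|^{-1/j}$. Hence $|E(n)|\lesssim(1+|n|)^{-1/j}$.

For any fixed $R$, it follows that $\|E\|_4^4\lesssim R^2+R^{-2/j}\eta^{-1}$, so $\|E\|_4^4=o(1/\eta)$. If $j=2$, splitting the sum at $|n|=1/\eta$ gives

$$
\|E\|_4^4\lesssim\sum_{|n|\le1/\eta}(1+|n|)^{-2}+\eta\|E\|_2^2\lesssim L .\qquad∎
$$

## Appendix B. Estimates for the nonlinear correction

*Proof of Lemma 3.* The first two inequalities follow from $|D-z_p|\ge2\omega\eta$ and the static bound. The last follows from Lemma 1. For the first norm, the other three follow from $\|E\|_\infty\lesssim1$, $|\cdot|_4\le|\cdot|_2$ and $\eta\|U_2\|_2^2\lesssim G$.

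Now assume (H3). The second norm is a time-periodic version of the norms of Bourgain (1993). The static part of $w^{(2)}$ has norm $O(\|E\|_4^2)=O(L^{1/2})$. By eqn. (20), its second harmonic satisfies

$$
\big\||D-z_2|^{1/2}U_2\big\|_2^2\lesssim\int\frac{\chi_2|F_\eta|^2}{|y-i\eta|}\,dq+\|E\|_4^4\lesssim GL .
$$

Thus $\|w^{(2)}\|\lesssim\Theta$.

It remains to bound $|e^{(1)}\otimes Bw|_2$ and $|Bw|_4$, which we do harmonic by harmonic. The static strain is controlled directly in $\ell^2$. For $p\ge1$, put $\mathcal N=\||D-z_p|^{1/2}w_p\|_2$. The part of $w_p$ that is spectrally separated from $p^2\omega^2$ has $\ell^2$ norm $O(\mathcal N)$, uniformly in $p$, and satisfies the required bounds.

Only finitely many $p$ have another part. That part, $\tilde w$, is an integral over small $t$ of fields

$$
\mathcal E_t(n)=\int_{\lambda_p=p^2\omega^2+t}\varphi_t(k)\,e^{ik\cdot n}\,d\xi,
\qquad\text{with}\qquad
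\int(|t|+\eta)\,\|\varphi_t\|_{L^2}^2\,dt\lesssim\mathcal N^2 .
$$

The Cauchy–Schwarz inequality gives $\int\|\varphi_t\|_{L^2}\,dt\lesssim L^{1/2}\mathcal N$. Two standard bounds hold uniformly in $t$:

$$
\sum_{|n|\le R}|\mathcal E_t(n)|^2\lesssim R\,\|\varphi_t\|_{L^2}^2\quad(R\ge1),\qquad\|\mathcal E_t\|_6\lesssim\|\varphi_t\|_{L^2}.
$$

The first is the bound of Agmon and Hörmander (1976). To obtain it, split the curve into graphs and apply Parseval's identity along each lattice row or column. The second is the Stein–Tomas theorem, which states that the Fourier extension from a compact curve of nonvanishing curvature maps $L^2$ into $L^6(\mathbb R^2)$ (Stein, 1993, Chapter IX). It passes to $\mathbb Z^2$ because the $\ell^6$ norm of the samples of a band-limited function is bounded by a constant times its $L^6$ norm.

Integrating in $t$,

$$
\sum_{|n|\le R}|\tilde w|^2\lesssim RL\,\mathcal N^2,\qquad\|\tilde w\|_6\lesssim L^{1/2}\mathcal N,\qquad\|\tilde w\|_2\lesssim\eta^{-1/2}\mathcal N .
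$$

Hölder's inequality now gives

$$
\|\tilde w\|_4^2\le\|\tilde w\|_2^{1/2}\|\tilde w\|_6^{3/2}\lesssim\eta^{-1/4}L\,\mathcal N^2 .
$$

Next, sum over the $O(L)$ dyadic shells in $|n|\le1/\eta$, and use the $\ell^2$ bound outside them:

$$
\sum_n\frac{|\tilde w(n)|^2}{1+|n|}\lesssim L^2\mathcal N^2 .
$$

The finite-range operator $B$ preserves both estimates. Since $|E(n)|\lesssim(1+|n|)^{-1/2}$, summation over $p$ yields $M_1=L$ and $M_2=\eta^{-1/4}L$. ∎
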